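\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Standing notations}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Bogomolov Multipliers and Retract Rationality \\ for Linear Groups of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every prime $p$ we determine the least number of variables in
which Noether's problem over $\C$ fails, even stably, for a $p$-group. It is $6$
for $p=2$, $9$ for $p=3$, and $2p$ for $p\ge5$. For $p\ge5$ we solve the
rationality problem for all $p$-groups in fewer than $3p$ variables. The
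invariant field is either rational or lies in one exceptional stable
isomorphism class. The fields in this class have trivial unramified Brauer group
but are not retract rational, which we prove by means of equivariant $K$-theory.
We also show that $p$-torsion in the Bogomolov multiplier first occurs in degree
$3p$ for linear groups, and in degree $3p^2$ for permutation groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite subgroup of $GL(V)$, where $V$ is a complex vector space. We
call $\dim V$ the degree of $G$. Noether's problem for $(G,V)$ asks whether
$\C(V)^G$ is rational, that is, purely transcendental over $\C$. Two fields are
stably isomorphic if they become isomorphic over $\C$ after finitely many
variables are adjoined to each. By the no-name lemma, the stable isomorphism
class of $\C(V)^G$ depends only on the abstract group $G$. It is the class of
$\C(G)$, the invariant field of the regular representation.

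A field is retract rational if it is the function field of a variety whose
identity map factors through an open subset of an affine space \cite{Sa2}.
Stably rational fields are retract rational, and retract rational fields have
trivial unramified Brauer group. Saltman obtained the first counterexamples over
$\C$ in this way \cite{Sa1}. By the theorem of Bogomolov and Saltman
\cite{Bo,Sa3}, the unramified Brauer group of $\C(V)^G$ is the Bogomolov
multiplier
\[
B_0(G)=\bigcap_A\operatorname{Ker}\{H^2(G,\Q/\Z)\to H^2(A,\Q/\Z)\},
\]
the intersection being taken over the abelian subgroups $A$ with at most two
generators. Kang showed that $B_0(G)$ can be arbitrarily large, and gave
conditions for retract rationality which are checked one prime at a time
\cite{Ka}.

Much work has gone into finding the counterexamples of least order. Here we ask
for those of least degree, again one prime at a time. The following results are
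the closest to ours. The symbols $\Phi_i$ denote the usual isoclinism families.

\begin{theorem}[{Kang and Prokhorov \cite[Theorem 1.4]{KP}}]\label{t:KP}
If $G\subset GL(V)$ is a $2$-group and $\dim V\le5$, then $\C(V)^G$ is rational.
\end{theorem}

\begin{theorem}[\cite{HKK,CHHK,HKY}]\label{t:p5}
Let $G$ be a group of order $p^5$, with $p$ odd.

{\rm(1)} $B_0(G)\ne0$ if and only if $G$ belongs to $\Phi_{10}$.

{\rm(2)} If $p=3$ and $G$ belongs to neither $\Phi_7$ nor $\Phi_{10}$, then
$\C(G)$ is rational.
\end{theorem}

The groups in $\Phi_7$ and $\Phi_{10}$ have center of index $p^4$. This is all
that we need to know about them. Define
\[
n(2)=6,\qquad n(3)=9,\qquad n(p)=2p\quad\text{for }p\ge5 .
\]

\begin{theorem}\label{t:main}
Let $p$ be a prime.

{\rm(1)} If $G\subset GL(V)$ is a $p$-group and $\dim V<n(p)$, then $\C(V)^G$ is
stably rational. It is rational if $p\ne3$.

{\rm(2)} There is a $p$-group $G\subset GL(V)$ with $\dim V=n(p)$ such that
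$\C(V)^G$ is not retract rational.
\end{theorem}

For $p\ge5$ we can go beyond the threshold. Let $H_p$ be the largest group with
two generators, exponent $p$ and nilpotency class $3$. It has order $p^5$ and
belongs to $\Phi_6$.

\begin{theorem}\label{t:class}
Let $p\ge5$.

{\rm(1)} If $G\subset GL(V)$ is a $p$-group and $\dim V<3p$, then $\C(V)^G$ is
either rational or stably isomorphic to $\C(H_p)$.

{\rm(2)} The group $H_p$ has a faithful representation of degree $2p$, and
$\C(H_p)$ is not retract rational.
\end{theorem}

The Bogomolov multiplier does not see this exceptional class. Its own threshold
is given by the same formula for all primes.

\begin{theorem}\label{t:B0}
There is a finite group $G\subset GL_n(\C)$ such that $p$ divides $|B_0(G)|$ if
and only if $n\ge3p$. There is such a group in the symmetric group $S_m$ if and
only if $m\ge3p^2$.
\end{theorem}

Theorem \ref{t:main} also has a form which applies to all finite groups.

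\begin{defn}\label{d:delta}
Let $\delta(G)$ be the greatest common divisor of the degrees $[L:K]$, where $K$
is stably isomorphic to $\C(G)$ and $L$ is a finite extension of $K$ which is
rational over $\C$.
\end{defn}

The integer $\delta(G)$ annihilates the unramified cohomology of $\C(G)$ in
positive degrees. If $\delta(G)=1$, then the smooth projective models of $\C(G)$
are universally $CH_0$-trivial.

\begin{theorem}\label{t:delta}
There is a finite group $G\subset GL_n(\C)$ such that $p$ divides $\delta(G)$ if
and only if $n\ge n(p)$. There is such a group in $S_m$ if and only if
$m\ge p\cdot n(p)$. In particular $\delta(G)=1$ for all finite subgroups of
$GL_5(\C)$ and all subgroups of $S_{11}$.
\end{theorem}

For small primes parts of these statements are implicit in earlier work. The
case $p=2$ amounts to Theorem \ref{t:KP} together with one of the groups of
order $64$ with $B_0\ne0$ found in \cite{CHKK}. Groups of order $3^5$ with
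$B_0\ne0$ are given by Theorem \ref{t:p5}. For $p=5$ and $p=7$, Hoshi, Kang and
Yamasaki showed by computer that the groups in $\Phi_6$ have non-zero unramified
$H^3$ \cite[Theorem 1.15]{HKY}. Our treatment of $H_p$ is different, needs no
computer, and works for all $p\ge5$.

We do not decide whether every finite subgroup of $GL_5(\C)$ has a stably
rational invariant field. Nor do we decide the more basic question whether a
retract rational field $\C(G)$ is always stably rational. For general complex
function fields the answer is now known to be negative \cite{GLX}.

Section 2 establishes the obstruction and applies it to $H_p$. In Section 3 we
reduce every $p$-group of degree less than $3p$, for $p$ odd, to a group of
order at most $p^5$. Section 4 constructs groups of degree $3p$ with $B_0\ne0$.
The theorems above are deduced in Section 5.

\begin{notation}
We write $[g,h]=ghg^{-1}h^{-1}$, and $\zeta$ is a primitive $p$-th root of
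unity. For odd $p$, let $(e_t)_{t\in\F_p}$ be the standard basis of $\C^p$. For
a function $\varphi:\F_p\to\F_p$, define matrices by
\[
s\,e_t=e_{t-1},\qquad d(\varphi)\,e_t=\zeta^{\varphi(t)}e_t,\qquad
u=d(t),\qquad q=d\bigl(t(t-1)/2\bigr).
\]
Then $[s,d(\varphi)]=d(\varphi(t+1)-\varphi(t))$, so that
\begin{equation}\label{e:rel}
[s,q]=u,\qquad [s,u]=\zeta,\qquad [q,u]=1 .
\end{equation}
If $D$ is diagonal, we call $k\in\F_p$ the shift of $Ds^k$. The $p$-th power of
a matrix with non-zero shift is scalar. The diagonal elements of $PGL_p(\C)$
which commute with $s$ are the powers of $u$.

The group $E=\langle s,q\rangle=\{d(\varphi)s^k:\deg\varphi\le2\}$ has order
$p^4$ and class $3$. If $p\ge5$, then $\sum_t\varphi(t)=0$ whenever
$\deg\varphi\le2$. In that case $E$ has exponent $p$ and lies in $SL_p(\C)$.
\end{notation}

\section{An obstruction from equivariant $K$-theory}

\begin{defn}
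Let $X$ be a smooth projective complex variety and $m\ge1$. We say that $X$
satisfies $(D_m)$ if
\[
m\Delta_X=m(X\times x_0)+Z
\]
in the Chow group of $X\times X$, where $x_0$ is a point and no component of the
cycle $Z$ dominates the first factor.
\end{defn}

This condition goes back to Bloch and Srinivas \cite{BS}. We use three standard
facts; see \cite{CTP,CL}. The condition $(D_m)$ depends only on the stable
isomorphism class of $\C(X)$. It holds if $\C(X)$ has a rational extension field
of degree $m$. It holds with $m=1$ if $\C(X)$ is retract rational.

The next theorem rests on the observation that $(D_1)$ forces a torsion class in
$H^4(X,\Z)$ to come from line bundles of finite order on divisors. Benoist and
Ottem studied other obstructions to a class being pushed forward from smooth
varieties \cite{BO}. The use of $K_0$ to control cycles of codimension two is
familiar from work of Karpenko and Peyre.

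Cohomology of varieties is singular cohomology. We write $H_\Gamma^*$ for Borel
equivariant cohomology, and $\beta$ for the connecting map of
$0\to\Z\to\Q\to\Q/\Z\to0$. The Grothendieck group of $\Gamma$-equivariant
coherent sheaves on $Y$ is $K_0(\Gamma,Y)$.

\begin{theorem}\label{t:obs}
Let a finite group $\Gamma$ act faithfully on a smooth projective complex
variety $Y$. Let $S\subset Y$ be the set of points with non-trivial stabilizer,
and put $U=(Y\setminus S)/\Gamma$. Let $\theta\in H^3(\Gamma,\Q/\Z)$. Assume that

{\rm(i)} $K_0(\Gamma,Y)$ is torsion-free;

{\rm(ii)} the image of $\theta$ in $H^3_\Gamma(S,\Q/\Z)$ is zero;

{\rm(iii)} a smooth projective model of $Y/\Gamma$ satisfies $(D_m)$.

\noindent Then the image of $m\cdot\beta(\theta)$ in $H^4(U,\Z)$ is zero.
\end{theorem}

\begin{proof}
Choose a projective resolution $X\to Y/\Gamma$ which is an isomorphism over $U$.

\medskip
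Step 1. We extend $\beta(\theta)|_U$ to a torsion class on $X$.

The action is free outside $S$, so
\[
H^3_\Gamma(Y,S;\Q/\Z)=H^3(Y/\Gamma,S/\Gamma;\Q/\Z).
\]
By (ii), the image of $\theta$ in $H^3_\Gamma(Y,\Q/\Z)$ lifts to this group.
Pulling a lift back to $X$, we get $\theta_X\in H^3(X,\Q/\Z)$ with
$\theta_X|_U=\theta|_U$. The class $z=\beta(\theta_X)\in H^4(X,\Z)$ is torsion.
We must show that $mz|_U=0$.

\medskip
Step 2. We show that $mz=-c_2(\kappa)$ for a torsion element
$\kappa\in K_0(X)$.

Write $Z=\sum n_jZ_j$ in $(D_m)$, with $Z_j$ irreducible. Let $f_j:D_j\to X$ be a
projective resolution of the image of $Z_j$ under the first projection, and let
$r_j\ge1$ be the codimension of this image. Since $Z_j$ dominates its image, it
lifts birationally to $D_j\times X$.

Let a correspondence $T$ act by
$z\mapsto\operatorname{pr}_{1*}([T]\cup\operatorname{pr}_2^*z)$. Then
$X\times x_0$ kills $z$, and we obtain
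\[
mz=\sum_jf_{j*}(w_j),\qquad w_j\in H^{4-2r_j}(D_j,\Z).
\]
Each $w_j$ is the image of $z$ under a homomorphism, so it is torsion. Hence
$w_j=0$ unless $r_j=1$, and we keep only the terms with $r_j=1$.

A torsion class in $H^2(D_j,\Z)$ comes from $H^1(D_j,\Q/\Z)$. Thus
$w_j=c_1(L_j)$ for a line bundle $L_j$ of finite order $k_j$. The element
$\varepsilon_j=[L_j]-1$ of $K_0(D_j)$ is nilpotent, and
$(1+\varepsilon_j)^{k_j}=1$. So
$k_j\varepsilon_j\in\varepsilon_j^2\,\Z[\varepsilon_j]$, and by iteration
$\varepsilon_j$ is killed by a power of $k_j$. Therefore
$\kappa=\sum f_{j*}(\varepsilon_j)$ is torsion.

Let $F^\bullet$ be the filtration of $K_0(X)$ by codimension of support. Then
$\kappa\in F^2$, and modulo $F^3$ it is represented by the cycle
$\sum f_{j*}c_1(L_j)$. On $F^2/F^3$ the second Chern class sends the class of a
cycle to the negative of that cycle \cite[Examples 15.1.5 and 15.3.6]{Fu}. Hence
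$c_2(\kappa)=-mz$.

\medskip
Step 3. We show that $\kappa|_U=0$.

Let $Y'$ be an equivariant resolution of the closure in $Y\times X$ of the graph
of $Y\setminus S\to U$. We may choose it so that the projection $\rho:Y'\to Y$
is an isomorphism over $Y\setminus S$. The other projection $g:Y'\to X$ is
$\Gamma$-invariant. The element $\rho_*g^*\kappa$ of $K_0(\Gamma,Y)$ is torsion,
so it vanishes by (i). Its restriction to $K_0(\Gamma,Y\setminus S)=K_0(U)$ is
$\kappa|_U$. Thus $\kappa|_U=0$, and $mz|_U=0$ by Step 2.
\end{proof}

\begin{lemma}\label{l:H}
Let $p\ge5$. Let $x,y\in E\times E$ have shifts $(1,0)$ and $(0,1)$, and suppose
that neither component of $[x,y]$ is scalar. Then $\langle x,y\rangle$ contains
$\langle\zeta\rangle\times\langle\zeta\rangle$, the quotient is non-abelian of
order $p^3$, and $\langle x,y\rangle\simeq H_p$.
\end{lemma}

\begin{proof}
Each component of $c=[x,y]$ is a scalar multiple of a non-trivial power of $u$.
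By \eqref{e:rel}, $[x,c]=(\zeta^i,1)$ and $[y,c]=(1,\zeta^j)$ with $i,j\ne0$.
Modulo these scalars, $c$ is central and non-trivial. So the quotient has order
$p^3$, and $\langle x,y\rangle$ has order $p^5$.

This group has exponent $p$ and class $3$, so it is a quotient of $H_p$. The
lower central factors of $H_p$ have orders at most $p^2$, $p$ and $p^2$. Hence
the two groups are isomorphic.
\end{proof}

\begin{theorem}\label{t:H}
Let $p\ge5$. If a smooth projective model of $\C(H_p)$ satisfies $(D_m)$, then
$p$ divides $m$. Hence $\C(H_p)$ is not retract rational, and $p$ divides
$\delta(H_p)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:H} we may take $H_p=\langle x,y\rangle\subset GL_{2p}(\C)$ with
\[
x=(s,q),\qquad y=(q,s),\qquad c=[x,y]=(u,u^{-1}).
\]
Put $Z_0=\langle\zeta\rangle\times\langle\zeta\rangle$, $\Gamma=H_p/Z_0$ and
$Y=\PP^{p-1}\times\PP^{p-1}$. The field $\C(\C^{2p})^{H_p}$ is rational over
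$\C(Y)^\Gamma$; see Theorem \ref{t:AHK} below. So it is enough to apply Theorem
\ref{t:obs} to $Y$. The center $\langle c\rangle$ of $\Gamma$ acts non-trivially
on each factor of $Y$. Hence $\Gamma$ acts faithfully on each factor.

\medskip
Step 1. The group $K_0(\Gamma,Y)$ is torsion-free.

By the equivariant projective bundle theorem \cite{Th}, $K_0(H_p,Y)$ is a free
module over the representation ring of $H_p$. The central subgroup $Z_0$ acts
trivially on $Y$, so every equivariant sheaf splits according to the characters
of $Z_0$. Thus $K_0(\Gamma,Y)$ is a direct summand of $K_0(H_p,Y)$.

\medskip
Step 2. We describe $S$.

A subgroup of order $p^2$ in $\Gamma$ contains $c$ and an element with non-zero
shift on some factor. On that factor the two matrices have a non-trivial scalar
commutator, so they have no common eigenvector. Hence such a subgroup has no
fixed point in $Y$. It follows that $S$ is the disjoint union of the fixed loci
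$Y^C$, where $C$ runs over the subgroups of order $p$.

A connected component $B$ of $Y^C$ is a product of two linear subspaces. If the
setwise stabilizer of $B$ were larger than $C$, some subgroup of order $p^2$
would act on $B$ through a cyclic group, and would have a fixed point. So the
setwise stabilizer is $C$, and
\[
H^3_\Gamma(S,\Q/\Z)=\bigoplus H^3_C(B,\Q/\Z),
\]
the sum being over the $\Gamma$-orbits of components. Thus condition (ii) holds
for every class $\theta$ which vanishes on all subgroups of order $p$.

A matrix in $E$ with non-zero shift has distinct eigenvalues. A non-scalar
diagonal matrix in $E$ has eigenvalues of multiplicity at most $2$. Hence
$\dim S\le2$, and $S$ has codimension at least $2p-4\ge6$.

\medskip
Step 3. The map $H^4(\Gamma,\Z)\to H^4(U,\Z)$ is injective.

By Step 2, $H^i(Y\setminus S,\Z)=H^i(Y,\Z)$ for $i\le4$. Consider the spectral
sequence of the covering $Y\setminus S\to U$. The differentials into
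$H^4(\Gamma,\Z)$ start from subquotients of
\[
H^2(\Gamma,H^1(Y,\Z)),\qquad H^1(\Gamma,H^2(Y,\Z)),\qquad H^0(\Gamma,H^3(Y,\Z)).
\]
The first and third groups vanish because $Y$ has no odd cohomology. The second
is $\operatorname{Hom}(\Gamma,\Z^2)=0$.

\medskip
Step 4. We construct $\theta$.

Let $a\in H^1(\Gamma,\F_p)$ be the shift on the first factor. The second
projection identifies $\Gamma$ with $E/\langle\zeta\rangle$. Let
$\alpha\in H^2(\Gamma,\F_p)$ be the class of the resulting central extension.
Define $\theta$ to be the image of $a\cup\alpha$ under
$\F_p\simeq\frac1p\Z/\Z\subset\Q/\Z$. Since $E$ has exponent $p$, the class
$\alpha$ vanishes on all subgroups of order $p$, and so does $\theta$.

It remains to see that $\theta\ne0$. Let $\Lambda$ be the integral Heisenberg
group. Map its two generators to $x$ and $y$, and keep the names $x,y,c$ for the
corresponding elements of $\Lambda$. A classifying space for $\Lambda$ is a
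closed oriented $3$-manifold $N$, fibered over the circle with fiber a torus $T$
such that $\pi_1(T)=\langle y,c\rangle$. The pullback of $a$ is Poincar\'e dual
to $T$. Therefore
\[
\langle a\cup\alpha,[N]\rangle=\pm\langle\alpha,[T]\rangle .
\]
Up to sign, the right side is the commutator in $E$ of lifts of $y$ and $c$.
This is $[s,u^{-1}]=\zeta^{-1}$. Hence $\langle\theta,[N]\rangle=\pm1/p$.

So $\beta(\theta)\in H^4(\Gamma,\Z)$ has order $p$. By Step 3, so does its image
in $H^4(U,\Z)$. Theorem \ref{t:obs} now shows that $p$ divides $m$.
\end{proof}

\begin{remark}
The argument breaks down for $p=3$, as it must by Theorem \ref{t:p5}(2). In that
case $E$ has exponent $9$, and $\alpha$ does not vanish on all subgroups of
order $3$.
\end{remark}

\section{The $p$-groups of degree less than $3p$}

In this section $p$ is odd. We put $R=\Z[\omega]$, where $\omega$ is a primitive
$p$-th root of unity. Every ideal of $p$-power index in $R$ is a power of
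$(1-\omega)$, and so is principal. For this reason the class number of $R$ will
play no role.

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}]\label{t:AHK}
Let a finite group $G$ act on a rational function field $K(t)$. Suppose that
each $g\in G$ preserves $K$ and sends $t$ to $a_gt+b_g$ with $a_g,b_g\in K$. Then
$K(t)^G$ is a rational function field in one variable over $K^G$.
\end{theorem}

Let $G\subset GL(V)$ be a $p$-group whose irreducible constituents have degree
$1$ or $p$. Let $V_1,\dots,V_r$ be the constituents of degree $p$. By Theorem
\ref{t:AHK}, $\C(V)^G$ is rational over
$\C(\PP(V_1)\times\dots\times\PP(V_r))^G$.

Each $V_i$ is induced from a character of the kernel of a surjection
$a_i:G\to\F_p$. In the corresponding coordinates, the Laurent monomials of degree
zero form a lattice $L_i\simeq R$, on which $g$ acts by $\omega^{a_i(g)}$. Put
\[
L=\bigoplus_iL_i,\qquad A=\bigcap_i\operatorname{Ker}(a_i).
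\]
For a $G$-stable sublattice $M'\subset L$, let $\C(M')$ be the field generated
by its monomials. The group $G$ acts on this field, permuting the monomials up to
scalar factors. The subgroup $A$ multiplies each monomial by a root of unity of
$p$-power order. Hence
\begin{equation}\label{e:M}
\C(\PP(V_1)\times\dots\times\PP(V_r))^A=\C(L)^A=\C(M),
\end{equation}
where $M\subset L$ is the $G$-stable sublattice of $A$-invariant monomials. Its
index is a power of $p$.

\begin{lemma}\label{l:proj}
Let $M_0\subset L$ be a $G$-stable sublattice isomorphic to $R$, with $g$ acting
by $\omega^{a(g)}$ for a surjection $a:G\to\F_p$. Let $g_0\in G$ satisfy
$a(g_0)=1$. Then $\C(M_0)$ can be identified with $\C(\PP^{p-1})$ in such a way
that each $g$ acts by a matrix of shift $a(g)$, and $g_0$ acts by $s$.
\end{lemma}

\begin{proof}
The character lattice of the open torus in $\PP^{p-1}$ is the augmentation ideal
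of $\Z[\langle s\rangle]$, which is free of rank one over $R$. Identify it with
$M_0$. Then $g$ acts on the torus by $s^{a(g)}$ followed by a translation, and a
translation is given by a diagonal matrix. Finally, $Ds$ is conjugate to a scalar
multiple of $s$ by a diagonal matrix.
\end{proof}

The next lemma is of a classical kind; compare \cite[Theorem 2.6]{KP}, where $R$
is assumed to have unique factorization.

\begin{lemma}\label{l:ab}
If a $p$-group $G\subset GL(V)$ has an abelian subgroup of index at most $p$,
then $\C(V)^G$ is rational.
\end{lemma}

\begin{proof}
For abelian $G$ this is Fischer's theorem. Otherwise every non-linear constituent
is induced from the given abelian subgroup, and we may take $a_1=\dots=a_r$. The
lattice $M$ in \eqref{e:M} is then an $R$-submodule of $p$-power index in $R^r$.
Its image under the last coordinate is a principal ideal, so by induction on $r$
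the module $M$ is free.

Apply Lemma \ref{l:proj} to each summand of $M\simeq R^r$. A generator of $G/A$
then acts on $\C(M)=\C((\PP^{p-1})^r)$ by $(s,\dots,s)$. In an eigenbasis of $s$
this is a diagonal action on affine coordinates. Its fixed field is rational by
Fischer's theorem.
\end{proof}

\begin{theorem}\label{t:red}
Let $G\subset GL(V)$ be a $p$-group with $p$ odd and $\dim V<3p$. Then either
$\C(V)^G$ is rational, or it is stably isomorphic to $\C(Q)$ for a group $Q$ of
order $p^5$ whose center has index at most $p^3$. If $p\ge5$, then in the second
case we may take $Q=H_p$.
\end{theorem}

\begin{proof}
Step 1. Since $p^2\ge3p$, all constituents have degree $1$ or $p$, and $r\le2$.
The subgroup $A$ consists of diagonal matrices. By Lemma \ref{l:ab} we may assume
that $r=2$ and that $(a_1,a_2):G\to\F_p^2$ is surjective. Choose $x,y\in G$ with
images $(1,0)$ and $(0,1)$.

\medskip
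Step 2. We replace $G$ by a group of order at most $p^5$.

Let $M_i$ be the projection of $M$ to $L_i$. It is an ideal of $p$-power index,
so $M_i\simeq R$. Put $M'=M_1\oplus M_2$. We have
\[
(x-1)M=(\omega-1)M_1,\qquad (y-1)M=(\omega-1)M_2 .
\]
Thus $M$ is the inverse image of a subspace of $M'/(\omega-1)M'\simeq\F_p^2$, and
this subspace projects onto both coordinates. Hence $[M':M]$ is $1$ or $p$.

By Lemma \ref{l:proj}, $\C(M')=\C(Y)$ with $Y=\PP^{p-1}\times\PP^{p-1}$. We may
suppose that $x$ acts on the first factor by $s$, and that $y$ acts on the second
by $s$. Let $\Gamma\subset PGL_p(\C)\times PGL_p(\C)$ be the image of $G$, let
$\Gamma_1$ and $\Gamma_2$ be its projections, and let $\bar A\subset\Gamma$ be
the image of $A$. Then
\[
|\bar A|=[M':M],\qquad |\Gamma|=p^2|\bar A|,\qquad \C(Y)^\Gamma=\C(L)^G .
\]
If $\bar A\ne1$, then $\bar A$ acts non-trivially on both factors. Indeed,
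otherwise $M$ contains one of the $M_i$, and since it projects onto the other,
$M=M'$.

Let $Q$ be the inverse image of $\Gamma$ in $SL_p(\C)\times SL_p(\C)$. By Theorem
\ref{t:AHK}, the fields $\C(V)^G$ and $\C(\C^{2p})^Q$ are both rational over
$\C(Y)^\Gamma$. Since $\dim V\ge2p$, the first is isomorphic to a rational
extension of the second. So it suffices to treat $Q$.

\medskip
Step 3. Suppose that $\Gamma$ is abelian. We show that $Q$ has an abelian
subgroup of index $p$, so that Lemma \ref{l:ab} applies.

It is enough to find a subgroup $\Gamma_0$ of index $p$ in $\Gamma$ whose two
projections are cyclic, because its inverse image in $Q$ is then abelian. If
$|\Gamma|=p^2$, any subgroup of order $p$ will do.

Let $|\Gamma|=p^3$. The diagonal elements of $\Gamma_i$ commute with $s$, and the
image of $\bar A$ is non-trivial. So $\Gamma_i=\langle s,u\rangle$ has order
$p^2$. The kernels $K_i$ of $\Gamma\to\Gamma_i$ have order $p$ and intersect
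trivially. Take $\Gamma_0=K_1K_2$.

\medskip
Step 4. Suppose that $\Gamma$ is not abelian. Then $|\Gamma|=p^3$ and $|Q|=p^5$.
The center of $Q$ contains $\langle\zeta\rangle\times\langle\zeta\rangle$, so its
index is at most $p^3$.

The subgroup $\bar A$ is the center of $\Gamma$, and it is generated by $[x,y]$.
On the first factor it is diagonal and commutes with $s$, so $[x,y]=u^k$ there,
with $k\ne0$. On that factor $y$ is diagonal, and $yq^{-k}$ commutes with $s$ by
\eqref{e:rel}. Hence $y\in q^k\langle u\rangle$, and
$\Gamma_1=E/\langle\zeta\rangle$. By symmetry $\Gamma_2=E/\langle\zeta\rangle$.

If $p\ge5$, then $E\subset SL_p(\C)$, and so $Q\subset E\times E$. Lemma
\ref{l:H}, applied to lifts of $x$ and $y$, gives $Q\simeq H_p$.
\end{proof}

\section{Groups of degree $3p$ with $B_0(G)\ne0$}

We use the following special case of Bogomolov's description of $B_0$.

\begin{lemma}\label{l:sym}
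Let $\chi,\psi:G\to\F_p$ be homomorphisms, and put
$\{g,h\}=\chi(g)\psi(h)-\chi(h)\psi(g)$. Assume that

{\rm(i)} $\{g,h\}=0$ whenever $gh=hg$;

{\rm(ii)} there are $g,h,g',h'\in G$ with $[g,h]=[g',h']$ and
$\{g,h\}\ne\{g',h'\}$.

\noindent Then $B_0(G)$ contains an element of order $p$.
\end{lemma}

\begin{proof}
The cocycle $\chi(g)\psi(h)/p$ defines a central extension of $G$ by $\Q/\Z$. It
is pulled back from a central extension $P$ of $\F_p^2$, in which lifts of the
images of $g$ and $h$ have commutator $\{g,h\}/p$.

By (i), the extension is abelian over every abelian subgroup of $G$. It splits
there because $\Q/\Z$ is divisible. So its class lies in $B_0(G)$. If the class
were zero, $(\chi,\psi)$ would lift to a homomorphism $G\to P$. This
homomorphism would send $[g,h]$ to $\{g,h\}/p$ for all $g$ and $h$, contrary to
(ii).
\end{proof}

To check (i), we may assume that $\chi(g)\ne0$, and we may replace $h$ by any
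$hg^j$.

We regard $C_p\wr S_n$ as the group of $n\times n$ monomial matrices whose
non-zero entries are $p$-th roots of unity. It is also a subgroup of $S_{pn}$.
Conversely, a Sylow $p$-subgroup of $S_m$ embeds in
$C_p\wr S_{\lfloor m/p\rfloor}$.

\begin{theorem}\label{t:ex}
For every prime $p$ there is a $p$-group $G\subset C_p\wr S_{3p}$ with
$B_0(G)\ne0$.
\end{theorem}

\begin{proof}
Step 1. Let $p$ be odd. In $E\times E\times E$ put
\[
g_1=(s,1,s),\qquad g_2=(q,s,sq),\qquad g_3=(1,u,u),\qquad c=(u,1,u).
\]
Let $Z_0=\langle\zeta\rangle^3$ and $G=\langle g_1,g_2,g_3,Z_0\rangle$. Modulo
$Z_0$ we have $[g_1,g_2]=c$, the elements $c$ and $g_3$ are central, and all four
elements have order $p$.

Let $a(g)$ and $b(g)$ be the shifts of the first two components of $g\in G$. The
third component has shift $a(g)+b(g)$. By the preceding paragraph,
\begin{equation}\label{e:comm}
\operatorname{Ker}(a,b)=\langle c,g_3,Z_0\rangle,\qquad
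[g,h]\equiv c^{\,a(g)b(h)-a(h)b(g)}\pmod{Z_0}.
\end{equation}
The second component of $g$ is a scalar multiple of $s^{b(g)}u^{\psi(g)}$, and
this defines a homomorphism $\psi:G\to\F_p$. Put $\chi=a$.

\medskip
Step 2. We verify condition (i) of Lemma \ref{l:sym}.

Let $g$ and $h$ commute. We may assume that $a(g)\ne0$ and $a(h)=0$. Then
$b(h)=0$ by \eqref{e:comm}. So modulo $Z_0$ we have
\[
h\equiv c^kg_3^l=(u^k,u^l,u^{k+l}),\qquad l=\psi(h).
\]
A matrix of shift $i$ commutes with $u^j$ only if $ij=0$. Hence
\[
a(g)\,k=0,\qquad b(g)\,l=0,\qquad (a(g)+b(g))(k+l)=0 .
\]
The first equation gives $k=0$. The other two then give $a(g)\,l=0$. Thus
$\psi(h)=0$, and $\{g,h\}=0$.

\medskip
Step 3. By \eqref{e:rel}, $[g_1,g_3]=(1,1,\zeta)=[g_2,c]$. On the other hand
$\{g_1,g_3\}=1$ and $\{g_2,c\}=0$. This is condition (ii), and the theorem is
proved for odd $p$.

\medskip
Step 4. Let $p=2$. The following group has order $64$, so it is among those
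classified in \cite{CHKK}. We include the short verification.

Let $D$ be the dihedral group of order $8$. Let it act on $N=\Z/8\Z$ through an
isomorphism $D/Z(D)\simeq(\Z/8\Z)^\times$, and put $G=N\rtimes D$. This group
acts faithfully on the disjoint union of $N$ and the vertices of a square. So it
is a $2$-subgroup of $S_{12}$, and it embeds in $C_2\wr S_6$.

Let $\psi:G\to N/2N$ be the natural map, trivial on $D$. Let $\chi$ be pulled
back from the character of $(\Z/8\Z)^\times$ with $\chi(3)=1$ and $\chi(-1)=0$.

Suppose that $g$ and $h$ commute and $\chi(g)\ne0$. Their images in $D/Z(D)$
generate a cyclic group, so we may assume that $h=\nu z$ with $\nu\in N$ and
$z\in Z(D)$. Since $z$ is central in $G$, the element $g$ fixes $\nu$. As $g$
acts on $N$ by a unit different from $1$, $\nu$ is even. Hence
$\chi(h)=\psi(h)=0$, which proves (i).

Finally, let $\sigma,\tau\in D$ act by $3$ and $-1$, and let $\nu$ generate $N$.
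Then $[\sigma,\nu]=2\nu=[\tau,-\nu]$, while $\{\sigma,\nu\}=1$ and
$\{\tau,-\nu\}=0$. This proves (ii).
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:class}]
Part (1) is Theorem \ref{t:red}. Part (2) follows from Lemma \ref{l:H} and
Theorem \ref{t:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) For $p=2$ use Theorem \ref{t:KP}. For $p=3$ apply Theorem \ref{t:red}. The
group $Q$ occurring there belongs to neither $\Phi_7$ nor $\Phi_{10}$, so $\C(Q)$
is rational by Theorem \ref{t:p5}(2). For $p\ge5$ and $\dim V<2p$, at most one
constituent has degree $p$. Then $G$ has an abelian subgroup of index at most
$p$, and Lemma \ref{l:ab} applies.

(2) For $p=2$ and $p=3$ we have $n(p)=3p$, and we use Theorem \ref{t:ex}. For
$p\ge5$ we use Theorem \ref{t:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B0}]
The group of Theorem \ref{t:ex} lies in $GL_{3p}(\C)$ and in $S_{3p^2}$.

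Conversely, let $G$ be a finite subgroup of $GL_n(\C)$ with $n<3p$, or a subgroup
of $S_m$ with $m<3p^2$. In both cases a Sylow $p$-subgroup $P$ has a faithful
representation of degree less than $3p$. Restriction embeds the $p$-primary part
of $B_0(G)$ in $B_0(P)$, and $B_0(P)$ depends only on the stable isomorphism
class of $\C(P)$. For $p=2$ it vanishes by Theorem \ref{t:KP}. For odd $p$ it
vanishes by Theorem \ref{t:red} and Theorem \ref{t:p5}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:delta}]
Let $G$ be a finite subgroup of $GL_n(\C)$ with $n<n(p)$, or a subgroup of $S_m$
with $m<p\cdot n(p)$. A Sylow $p$-subgroup $P$ has a faithful representation of
degree less than $n(p)$. Let $V$ be any faithful representation of $G$. By
Theorem \ref{t:main}, $\C(V)^P$ is stably rational. After adjoining variables we
obtain a rational extension of degree $[G:P]$, so $p$ does not divide
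$\delta(G)$.

For the converse, take the group of Theorem \ref{t:ex} if $p\le3$, and recall
that $\delta(G)$ annihilates $B_0(G)$. If $p\ge5$, take $H_p\subset E\times E$
and use Theorem \ref{t:H}. In each case the group lies in $C_p\wr S_{n(p)}$, and
hence in both $GL_{n(p)}(\C)$ and $S_{p\cdot n(p)}$.
\end{proof}

\end{document}
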